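# Bogomolov multipliers of p-groups of arbitrary coclass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Alcober and Jezernik determined which $p$-groups of maximal class have trivial Bogomolov multiplier. For odd $p$ we extend their criterion to a family of groups of every coclass $r$. If $r\ge2$ and $(p,r)\ne(3,2)$, this family contains all but an exponentially small proportion of the groups of order $p^n$ and coclass $r$, and almost all of these groups are counterexamples to Noether's problem over $\mathbb C$. We also give a formula for the multiplier itself. It holds for every $p$-group of maximal class with $p$ odd and, when $p\ge5$, for almost every group of each coclass.

## 1. Introduction

The Bogomolov multiplier $B_0(G)$ of a finite group $G$ consists of the classes in $H^2(G,\mathbb Q/\mathbb Z)$ that vanish on all abelian subgroups. If $B_0(G)\neq0$, then $\mathbb C(V)^G$ is not stably rational for any faithful representation $V$ [Sa, Bo]. If $G$ is abelian-by-cyclic, then $B_0(G)=0$ [Bo, Lemma 4.9]. A group of order $p^n$ and class $n-r$ has *coclass* $r$.

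### Previous results

Let $G$ have maximal class (coclass 1) and order $p^n$, where $n\ge4$. Put $P_i=\gamma_i(G)$ for $i\ge2$ and $P_1=C_G(P_2/P_4)$. Fernández-Alcober and Jezernik [FJ] proved the following.

* $B_0(G)=0$ if and only if $[P_1,P_1]=[P_1,P_{n-2}]$. For $n>p+1$ this says that $P_1$ is abelian.
* If $G$ has positive degree of commutativity and $P_1$ is metabelian, then $B_0(G)$ is a group of coinvariants of the curly exterior square of $P_1$.

For higher coclass, [FJ] gives examples with multipliers of large exponent, bounds the exponent on the main lines of coclass trees, and shows that $B_0$ is eventually constant along each coclass sequence. I know of no earlier result that decides whether a typical group of fixed coclass $r\ge2$ has trivial multiplier. The genericity results of Jezernik and Sánchez [JS] are based on groups of class 2.

### New results

Let $p$ be odd and $r\geq 1$. Put
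$$q=p^r,\qquad d=p^{r-1}(p-1),\qquad \mathcal O=\mathbb Z_p[\zeta],\qquad \mathfrak p=(\zeta-1),$$
where $\zeta$ is a primitive $q$-th root of unity. Thus $p\mathcal O=\mathfrak p^d$.

**Definition.** A finite $p$-group $G$ is *cyclotomic of level $r$* if it has a normal subgroup $N$ such that $G/N=\langle sN\rangle$ is cyclic of order $q$ and $N/N^{p^2}\cong\mathcal O/p^2\mathcal O$, with $s$ acting as multiplication by $\zeta$.

This is a condition on a quotient of bounded order. All but finitely many $p$-groups of maximal class are cyclotomic of level 1, with $N=P_1$.

**Theorem A.** *A cyclotomic group $G$ of level $r$ has coclass $r$, and $B_0(G)=0$ if and only if $N$ is abelian.*

**Theorem B.** *Fix an odd prime $p$ and $r\ge2$ with $(p,r)\ne(3,2)$, and put*
$$\varepsilon=\tfrac14\bigl(p^{r-2}(p-1)(p-2)-4\bigr)>0 .$$
*Among the isomorphism classes of groups of order $p^n$ and coclass $r$, all but a proportion $O(np^{-\varepsilon n})$ are cyclotomic with $N$ nonabelian. In particular, the proportion with $B_0(G)\ne0$ tends to $1$ as $n\to\infty$.*

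The last assertion also holds for $r=1$, $p\ge5$, and it fails for $p=2$ and for $(p,r)=(3,1)$; see Remark 4.4. The only case that I leave undecided is $(3,2)$.

We compute the multiplier in two situations.

* **(a)** $G$ is any $p$-group of maximal class and order $p^n$, with $p$ odd and $n\ge4$. Put $r=1$, $N=P_1$ and $I=Z(P_1)P_{n-2}$. Choose $s\notin P_1\cup C_G(P_{n-2})$.
* **(b)** $G$ is cyclotomic of level $r$ and $N$ has class less than $p$. Put $I=Z(N)$.

For $p\ge5$, case (b) includes all but finitely many cyclotomic groups of each level (Lemma 5.1). In both cases $N$ has a Lazard Lie ring $L$. If $|N:I|=p^t$, we will see that $L/I\cong\mathcal O_t:=\mathcal O/\mathfrak p^t$, with $s$ acting as $\zeta$. Fix such an isomorphism. Let a bar denote the involution $\zeta\mapsto\zeta^{-1}$, and let $\mathcal O_t^-$ be its $(-1)$-eigenspace. Using images in $\mathcal O_t$, define
$$h:L\times L\to\mathcal O_t^-,\qquad h(x,y)=x\bar y-\bar xy .$$

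**Theorem C.** *In cases (a) and (b), $B_0(G)\cong\mathcal O_t^-/R$, where $R$ is the subgroup generated by*

* *the elements $h(x,y)$ with $[x,y]=0$, and*
* *the elements $h([x,y],z)+h([y,z],x)+h([z,x],y)$ with $x,y,z\in L$.*

Case (a) needs neither hypothesis of the structure theorem of [FJ], and it implies their triviality criterion for odd $p$ (Remark 5.3).

The last result shows that the exceptional groups in Theorem B can behave in a way that is impossible in maximal class.

**Proposition D.** *For every odd $p$ there is $r\le(p+3)/2$ with the following property. For every $u$, some $p$-group of coclass $r$ has trivial Bogomolov multiplier and no abelian subgroup of index at most $p^u$.*

### Conventions

Put $U=\mathbb Q_p/\mathbb Z_p$. We represent elements of $H^2(G,U)$ by central extensions $\hat G$ of the $p$-group $G$ by $U$. Since $U$ is divisible, the class of $\hat G$ lies in $B_0(G)$ exactly when commuting elements of $G$ have commuting lifts. "Bounded" and all implied constants depend only on $p$ and $r$.

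## 2. A general criterion

The following result holds for every prime and makes no assumption on the coclass.

**Proposition 2.1.** *Let $G=N\langle s\rangle$ be a finite $p$-group, where $N$ is a proper normal subgroup. Suppose that*

1. *$C_N(g)\le Z(N)$ for all $g\in G\setminus N$, and*
2. *$|C_N(s)|=|N:G'|$.*

*Then $|B_0(G)|\ge|Z(G)\cap N'|$. Consequently $B_0(G)=0$ if and only if $N$ is abelian.*

*Proof.* In this proof put $q=|G:N|$ and $Z=C_N(s)$. By (1), $Z=Z(G)\cap N$. For $x\in N$ write $\mathrm{Nm}_k(x)=x^{s^{k-1}}\cdots x^sx$.

The element $(sx)^q=s^q\,\mathrm{Nm}_q(x)$ lies in $C_N(sx)\le Z(N)$. It therefore commutes with $s$ and lies in $Z$. Hence $s^q\in Z$ and $\mathrm{Nm}_q(x)\in Z$.

Let $\chi:N\to U$ be a homomorphism vanishing on $Z$. Define an automorphism of $N\times U$ by $\tau(x,u)=(x^s,u+\chi(x))$. Then
$$\tau^k(x,u)=\bigl(x^{s^k},\,u+\chi(\mathrm{Nm}_k(x))\bigr).$$
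So $\tau^q=1$, and $\tau$ fixes the central element $(s^q,0)$. There is therefore a cyclic extension $\hat G_\chi=(N\times U)\langle\hat s\rangle$ in which $\hat s$ acts as $\tau$ and $\hat s^q=(s^q,0)$. It is a central extension of $G$ by $U$ with factor set
$$(s^ix,s^jy)\longmapsto\chi(\mathrm{Nm}_j(x))\qquad(0\le i,j<q).$$
In particular, $\chi\mapsto[\hat G_\chi]$ is a homomorphism.

*The class of $\hat G_\chi$ lies in $B_0(G)$.* An abelian subgroup $B$ of $G$ has the form $\langle g\rangle(B\cap N)$, and the preimage of $B\cap N$ is abelian. We may assume that $g=s^ky\notin N$, with $y\in N$. Let $x\in B\cap N$. By (1), $x\in Z(N)$, so $x^{s^k}=x$. Then $\mathrm{Nm}_k(x)$ is fixed by $s$ and so is killed by $\chi$. Thus $(x,0)$ is fixed by $\tau^k$. It is also central in $N\times U$, so it commutes with the lifts of $g$.

*The size of the image.* Let $A=N/N'$, let $A^s$ be its subgroup of $s$-fixed points, and let $\bar Z\le A^s$ be the image of $Z$. If $\hat G_\chi$ splits, there is a retraction $\varphi:\hat G_\chi\to U$. The equation $\varphi\tau=\varphi$ gives $\chi(x)=\varphi(x,0)-\varphi(x^s,0)$, so $\chi$ vanishes on $A^s$. Every character of $A^s/\bar Z$ extends to $A/\bar Z$. Therefore
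$$|B_0(G)|\ge|A^s:\bar Z| .$$
By (2), $|A^s|=|A:[A,s]|=|N:G'|=|Z|$. Hence $|A^s:\bar Z|=|Z\cap N'|=|Z(G)\cap N'|$.

This number exceeds 1 if $N'\ne1$. If $N'=1$, then $G$ is abelian-by-cyclic and $B_0(G)=0$. ∎

## 3. Proof of Theorem A

We use standard facts about a powerful $p$-group $K$ [Kh, Chapter 11]. The subgroup $K^{p^i}$ consists of the $p^i$-th powers. Subgroups formed from $K$ by taking commutators and powers are powerfully embedded. For powerfully embedded $X$ and $Y$, Shalev's interchanging lemma gives
$$[X^{p^i},Y^{p^j}]=[X,Y]^{p^{i+j}}.\tag{3.1}$$

**Lemma 3.1.** *Let $K$ be a finite $p$-group with $K'\le K^{p^c}$, where $c\ge1$. Then $[K^{p^i},K]\le K^{p^{i+c}}$, and $x\mapsto x^{p^i}$ induces an epimorphism $K/K^{p^c}\to K^{p^i}/K^{p^{i+c}}$.*

*Proof.* The first statement follows from (3.1), and it gives $\gamma_k(K)\le K^{p^{c(k-1)}}$. By Hall's collection formula,
$$(xy)^{p^i}\equiv x^{p^i}y^{p^i}\pmod{\gamma_2(K)^{p^i}\textstyle\prod_{j=1}^i\gamma_{p^j}(K)^{p^{i-j}}}.$$
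Each factor of the modulus lies in $K^{p^{i+c}}$, since $c(p^j-1)-j\ge c$ for odd $p$. ∎

**Lemma 3.2.** *Let $G$ be cyclotomic of level $r$. Then $C_N(g)\le Z(N)$ for $g\notin N$, and $|C_N(s)|=|N:G'|=p$. The group $G$ has coclass $r$. Its normal subgroups contained in $N$ are $N,\gamma_2(G),\gamma_3(G),\dots$, and $N^{p^i}=\gamma_{id+1}(G)$ for $i\ge1$.*

*Proof.* By Lemma 3.1 with $c=2$, the section $V_i=N^{p^i}/N^{p^{i+2}}$ is centralized by $N$ and is a quotient of the $\langle s\rangle$-module $\mathcal O/p^2\mathcal O$. So $V_i\cong\mathcal O/\mathfrak p^{a_i}$ with $a_i\le2d$.

If $|N^{p^i}:N^{p^{i+1}}|<p^d$, then $a_i<d$ and $pV_i=0$, so $N^{p^{i+1}}=1$. Applying this with $i+1$ in place of $i$ gives
$$a_i<2d\ \Longrightarrow\ N^{p^{i+2}}=1\ \Longrightarrow\ N^{p^i}\le Z(N).\tag{3.2}$$

Let $g\in s^kN$ with $q\nmid k$, and let $1\ne x\in C_N(g)$. Choose $i$ with $x\in N^{p^i}\setminus N^{p^{i+1}}$. The image of $x$ in $V_i$ has valuation less than $d$. It is killed by $\zeta^k-1$, which has valuation at most $p^{r-1}<d$. Hence $a_i<2d$, and $x\in Z(N)$ by (3.2).

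Now let $i$ be least with $a_i<2d$. We have just shown that $C_N(s)\le N^{p^i}\cong\mathcal O/\mathfrak p^{a_i}$. Thus $|C_N(s)|=p$.

If $1\neq K\le N$ is normal in $G$, the commutators $[x,s]$ with $x\in K$ take at least $|K|/p$ values. So $|K:[K,G]|=p$. Since $G'=[N,G]$, all nontrivial factors of $N>\gamma_2(G)>\gamma_3(G)>\cdots$ have order $p$. Hence $G$ has coclass $r$, and by nilpotency these are its only normal subgroups inside $N$. The formula for $N^{p^i}$ follows by comparing indices. ∎

Theorem A follows from Lemma 3.2 and Proposition 2.1.

## 4. Proof of Theorem B

We use the coclass theorems of Leedham-Green and Shalev, together with the dimension bound for pro-$p$ groups of finite coclass, in the following form. See [Le], [Sh], [LM] and [DDMS, Chapter 10].

* **(C1)** There are finitely many infinite pro-$p$ groups $S$ of coclass $r$. For each $j$, all but finitely many finite $p$-groups $G$ of coclass $r$ satisfy $G/\gamma_j(G)\cong S/\gamma_j(S)$ for one of them.
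* **(C2)** There is $b=b(p,r)$ such that $\gamma_b(G)$ has class at most 2 for every finite $p$-group $G$ of coclass $r$. It can be chosen so that, for each $S$, the quotient $S/\gamma_b(S)$ has coclass $r$ and $\gamma_b(S)\cong\mathbb Z_p^D$, where $D=p^i(p-1)$ for some $0\le i\le r-1$.

For such an $S$ put $T=\gamma_b(S)$, $Q=S/T$, $V=T\otimes\mathbb Q_p$ and
$$e=\dim\operatorname{End}_Q(V),\qquad\rho=\dim\operatorname{Hom}_Q(\Lambda^2V,V).$$

The factors $\gamma_i(S)/\gamma_{i+1}(S)$ with $i\ge b$ have order $p$. So the nonzero $\mathbb Z_pQ$-submodules of $T$ are exactly these $\gamma_i(S)$, and $V$ is irreducible. Likewise, if $G$ has coclass $r$ and $G/\gamma_b(G)\cong Q$, then the normal subgroups of $G$ inside $\gamma_b(G)$ are the $\gamma_i(G)$ with $i\ge b$.

### An upper bound for each $S$

**Lemma 4.1.** *For each $S$ there is $j$ such that the number of groups $G$ of order $p^n$ and coclass $r$ with $G/\gamma_j(G)\cong S/\gamma_j(S)$ is*
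$$O\bigl(n\,p^{(\rho+e)n/(2D)}\bigr).$$
*Only $O(1)$ of these groups have $\gamma_b(G)$ abelian.*

*Proof.* Write $|Q|=p^f$ and put $c=f+1$. Define $j$ by $p^cT=\gamma_{j-1}(S)$.

*Step 1. If $X$ is a finite $\mathbb Z_pQ$-module and $X/p^cX$ is a quotient of $T$, then $p^fX$ is a quotient of $T$.*

We use Maranda's averaging argument. Lift the given surjection to a $\mathbb Z_p$-linear map $\psi:T\to X$. Each $g\psi g^{-1}-\psi$ is divisible by $p^c$, because $T$ is free. So
$$\sum_{g\in Q}g\psi g^{-1}=p^f(\psi+p\eta)$$
for some linear map $\eta$. The left side is $Q$-equivariant, and $\psi+p\eta$ is onto by Nakayama's lemma.

*Step 2. A small class of modules.*

Let $\mathcal C$ be the class of finite $\mathbb Z_pQ$-modules having a submodule of index at most $p^{cD}$ that is a quotient of $T$. These modules have bounded rank as abelian groups.

There are only boundedly many members of $\mathcal C$ of each order. Indeed, a finite quotient of $T$ is determined by its order, so there are boundedly many choices for the submodule and for the top factor. The relevant group $\operatorname{Ext}^1_{\mathbb Z_pQ}$ has bounded exponent and bounded rank.

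Each $X\in\mathcal C$ also admits a $Q$-homomorphism $T/p^kT\to X$ with bounded kernel and cokernel, for some $k$.

*Step 3. The modules attached to $G$.*

Put $K=\gamma_b(G)$, $M=K'$ and $A=K/M$, and identify $G/K$ with $Q$. By (C2), both $A$ and $M$ are $Q$-modules.

By the choice of $j$ we have $K^{p^c}=\gamma_{j-1}(G)$ and $K/K^{p^c}\cong T/p^cT$. In particular $M\le K^{p^c}$. Step 1 shows that $A\in\mathcal C$.

Let $i$ be least with $K^{p^i}\le M$, and put $M_0=K^{p^i}$. The normal subgroups of $G$ in $K$ form a chain, so $M<K^{p^{i-1}}$ and $|M:M_0|\le p^D$. By Lemma 3.1, $M_0/p^cM_0$ is a quotient of $T$. Step 1 now shows that $M\in\mathcal C$.

Since $|A||M|=p^{n-f}$, there are $O(n)$ possible pairs $(A,M)$, and $O(1)$ with $M=0$. Given $A$, there are at most $|H^2(Q,A)|=O(1)$ possibilities for the extension $E=G/M$. This proves the last assertion of the lemma.

*Step 4. Extensions of $E$ by $M$.*

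The subgroup $A$ of $E$ acts trivially on $M$. The Lyndon–Hochschild–Serre spectral sequence and the universal coefficient theorem give
$$|H^2(E,M)|\le|H^2(Q,M)|\cdot|H^1(Q,\operatorname{Hom}(A,M))|\cdot|\operatorname{Ext}(A,M)^Q|\cdot|\operatorname{Hom}(\Lambda^2A,M)^Q| .$$
The first two factors are bounded, since the groups have bounded exponent and rank.

Choose maps $T/p^kT\to A$ and $T/p^lT\to M$ as in Step 2. A homomorphism whose kernel and cokernel are killed by $p^u$ admits a homomorphism in the opposite direction such that both composites are $p^{2u}$. All ranks are bounded. So replacing $A$ and $M$ by $T/p^kT$ and $T/p^lT$ changes the last two factors by at most a bounded ratio.

Put $m=\min(k,l)$. Since $D(k+l)=n+O(1)$, we have $m\le n/(2D)+O(1)$. After the replacement, the modules $\operatorname{Ext}(A,M)$ and $\operatorname{Hom}(\Lambda^2A,M)$ become $Y/p^mY$, with $Y=\operatorname{End}_{\mathbb Z_p}(T)$ and $Y=\operatorname{Hom}_{\mathbb Z_p}(\Lambda^2T,T)$ respectively. For any $\mathbb Z_pQ$-lattice $Y$,
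$$|(Y/p^mY)^Q|\le p^{m\operatorname{rank}Y^Q}\,|H^1(Q,Y)| .$$
Hence $|H^2(E,M)|=O(p^{(e+\rho)m})$, which proves the lemma. ∎

### Comparing the groups $S$

**Lemma 4.2.** *For each $S$, one of the following holds.*

1. *Every finite $p$-group $G$ with $G/\gamma_{2d+2}(G)\cong S/\gamma_{2d+2}(S)$ is cyclotomic of level $r$.*
2. *$r\geq2$ and $(\rho+e)/D\le\frac12\bigl(p^{r-2}(p-2)+1\bigr)$.*

*Proof.* Let $P$ be the image of $Q$ in $GL(V)$, and let $\chi$ be the character of $V$. Since $V$ is irreducible and $D>1$, we have $P\ne1$. Schur indices of $p$-groups of odd order are 1, by Roquette's theorem [Is, Chapter 10]. So $\chi=\psi_1+\dots+\psi_e$, where the $\psi_i$ are distinct, Galois conjugate, absolutely irreducible characters. Their common degree $w$ is a power of $p$, and $D=ew$.

The $p$-power cyclotomic polynomials are irreducible over $\mathbb Q_p$. Hence $\chi$ is rational valued and $\chi(g^2)=\chi(g)$. The character of $\Lambda^2V$ is therefore $(\chi^2-\chi)/2$, and
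$$\rho+e=\tfrac12\bigl(\langle\chi^2,\chi\rangle+e\bigr).$$

A central element of order $p$ in $P$ acts on the representation $\psi_i$ as a primitive $p$-th root of unity $\lambda_i$. Each such root occurs for $e/(p-1)$ values of $i$. Consider the sum
$$\langle\chi^2,\chi\rangle=\sum_{i,k}\langle\chi,\bar\psi_i\psi_k\rangle .$$
A term vanishes when $\lambda_i=\lambda_k$. Every term is at most $w$, because $\bar\psi_i\psi_k$ has degree $w^2$ and $\chi$ is multiplicity free with constituents of degree $w$. So the sum is at most $e^2w(p-2)/(p-1)$, and
$$\frac{\rho+e}{D}\le\frac12\Bigl(\frac{e(p-2)}{p-1}+1\Bigr).$$
By (C2), $e/(p-1)$ is a power of $p$ not exceeding $p^{r-1}$. If $e<d$, we obtain (2).

Suppose that $e=d$. Then $w=1$ and $D=d$, so $P$ is cyclic of order $q$. The group $C=C_S(T)$ is centre-by-finite. Its torsion elements therefore form a normal subgroup $F$ of $S$ with $C/F$ abelian, and $F$ is finite because $F\cap T=1$. The torsion-free module $C/F$ is isomorphic to $\mathcal O$, with a generator of $S/C$ acting as $\zeta$.

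Thus $\gamma_i(S/F)=\mathfrak p^{i-1}$ for $i\ge2$, so $S/F$ has coclass $r$. Then $S$ has coclass $r+\log_p|F|$, which forces $F=1$. In particular $C^{p^2}=\gamma_{2d+1}(S)$.

Let $G$ be as in (1), and let $N$ be the preimage of $C/\gamma_{2d+2}(S)$. Then $N^{p^2}\gamma_{2d+2}(G)=\gamma_{2d+1}(G)$. By nilpotency $N^{p^2}=\gamma_{2d+1}(G)$, so $G$ is cyclotomic. ∎

### A lower bound

The next proof uses the twisting construction of Leedham-Green and McKay [LM, Chapter 8].

**Lemma 4.3.** *Put $\delta=\frac12(p^{r-1}(p-2)-1)$. For large $n$, the number of cyclotomic groups of level $r$ and order $p^n$ is $\gg p^{(\delta-1)n/2}$.*

*Proof.* For a unit $a$ modulo $q$, let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\mathcal O$. There are $\delta$ unordered pairs $\{a,1-a\}$ of distinct units. For each of them put
$$\beta_a(x,y)=\sigma_a(x)\sigma_{1-a}(y)-\sigma_a(y)\sigma_{1-a}(x).$$
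By the linear independence of field automorphisms, these maps span a free $\mathcal O$-submodule $X$ of rank $\delta$ in $\operatorname{Hom}_{\mathbb Z_p}(\Lambda^2\mathcal O,\mathcal O)$. Each $\alpha\in X$ satisfies $\alpha(\zeta x,\zeta y)=\zeta\alpha(x,y)$ and $\alpha(\mathfrak p^i,\mathcal O)\subseteq\mathfrak p^i$.

Put $\nu=n-r$ and $\mu=\lceil\nu/2\rceil$, and assume $\mu\ge2d$. On $L=\mathcal O/\mathfrak p^\nu$ define
$$[x,y]=(\zeta-1)^\mu\alpha(x,y).$$
The subgroup $\mathfrak p^\mu/\mathfrak p^\nu$ is central and contains all brackets. So $x*y=x+y+\frac12[x,y]$ defines a group $N_\alpha$ of class at most 2. Let $G_\alpha=N_\alpha\rtimes\langle s\rangle$, where $s$ has order $q$ and acts as $\zeta$. This group is cyclotomic of order $p^n$. By the theory of elementary divisors, the number of distinct brackets obtained is $\gg p^{\delta(\nu-\mu)}$.

Let $v\in N_\alpha$ be the image of $1\in\mathcal O$. The addition and the bracket can be recovered from the group law. Hence $N_\alpha$ is the normal closure of $v$, and $s,v$ generate $G_\alpha$. An isomorphism of triples $(G_\alpha,s,v)\to(G_{\alpha'},s,v)$ induces an $\mathcal O$-linear map of $L$ fixing $v$, which must be the identity. So distinct brackets give nonisomorphic triples.

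Multiplication by an element of $1+\mathfrak p^\mu$ preserves the bracket. This gives $p^{\nu-\mu}$ automorphisms of $G_\alpha$ fixing $s$. Also, $s$ has $p^{\nu-1}$ conjugates. Hence $|\operatorname{Aut}G_\alpha|\ge p^{2\nu-\mu-1}$.

The automorphism group acts freely on generating pairs, so it has at most $p^{2n-(2\nu-\mu-1)}=p^{\mu+2r+1}$ orbits on them. Each isomorphism type therefore arises from $O(p^\mu)$ brackets. The number of types is $\gg p^{\delta(\nu-\mu)-\mu}\gg p^{(\delta-1)n/2}$. ∎

*Proof of Theorem B.* By (C1) and Lemmas 4.1 and 4.2, the number of groups of order $p^n$ and coclass $r$ that are not cyclotomic is
$$O\bigl(n\,p^{(p^{r-2}(p-2)+1)n/4}\bigr).$$
A cyclotomic group with $N$ abelian has $\gamma_b(G)$ abelian, so there are $O(1)$ such groups of order $p^n$. By Lemma 4.3, the total number of groups of order $p^n$ and coclass $r$ is
$$\gg p^{(p^{r-1}(p-2)-3)n/4}.$$
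The ratio is $O(np^{-\varepsilon n})$. Now apply Theorem A. ∎

**Remark 4.4.** For $r=1$, Lemma 4.2 shows that all but finitely many groups are cyclotomic, so only $O(1)$ groups of each order have $B_0=0$. If $p\ge5$, then $\delta\ge1$. Letting $\mu$ range from $\lceil\nu/2\rceil$ to $\nu$ in the construction above gives $\gg n$ values of $|P_1'|$. So the proportion with $B_0\neq 0$ again tends to 1.

For $p=2$ and for $(p,r)=(3,1)$, the number of groups of each order and coclass $r$ is bounded [EL]. For every large order one of them is abelian-by-cyclic, so the proportion does not tend to 1.

## 5. Proof of Theorem C

The Lazard correspondence [Kh, Chapter 10] is an equivalence between nilpotent $p$-groups of class less than $p$, not necessarily finite, and the corresponding Lie rings. It matches normal subgroups with ideals and commuting pairs with commuting pairs. It was applied to Bogomolov multipliers in [JS] and [APN]. We apply it only to $N$, since the class of $G$ is unbounded.

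**Lemma 5.1.** *If $G$ has maximal class, then $P_1$ has class less than $p$. For all but finitely many cyclotomic groups of level $r$, the subgroup $N$ has class at most 3.*

*Proof.* The first statement is clear if $n\le p+1$. For $p=3$ it follows from $|P_1'|\le3$ [Bl]. In the remaining cases, the degree of commutativity $\ell$ satisfies $\ell\ge1$ and $2\ell\ge n-2p+4$ [Bl, Fe]. Here $[P_i,P_j]\le P_{i+j+\ell}$. So $\gamma_p(P_1)\le P_{2+(p-1)(\ell+1)}$, and this is trivial because $2+(p-1)(\ell+1)\ge2\ell+2p-2\ge n$.

Let $G$ be cyclotomic. By Lemma 3.2, $N^{p^b}\le\gamma_b(G)$. So (C2) and (3.1) give $\gamma_3(N)^{p^{3b}}=1$. Apply (C1) with $j=5bd+2$, and recall that $\gamma_b(S)$ is abelian. For all but finitely many $G$ we obtain
$$(N')^{p^{2b}}=(N^{p^b})'\le\gamma_j(G)<\gamma_{j-1}(G)=N^{p^{5b}} .$$
Thus $N'$ does not contain $N^{p^{3b}}$. Since the normal subgroups of $G$ in $N$ form a chain, $N'\le N^{p^{3b}}$. Hence $\gamma_4(N)\le[N^{p^{3b}},N,N]=\gamma_3(N)^{p^{3b}}=1$. ∎

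From now on assume case (a) or (b), and put $Z=C_N(s)$. Then
$$Z\le Z(G),\qquad|Z|=|N:G'|=p,\qquad C_N(g)\le I\ \text{ for }g\notin N.\tag{5.1}$$
In case (b) this is Lemma 3.2. In case (a) it follows from Blackburn's theorem that $C_G(P_i/P_{i+2})=P_1$ for $2\le i\le n-3$ [Bl]. That theorem gives $C_N(g)\le P_{n-2}$ for $g\notin N$, and then $Z=P_{n-1}$ by the choice of $s$.

Let $\theta$ be the automorphism of $L$ induced by $s$, and put $\Delta=\theta-1$. Since $s^q\in Z$, we have $\theta^q=1$. The subgroup $\Delta L$ has index $p$ and lies in $G'$, so
$$\Delta L=G'\supseteq[L,L].$$
By Nakayama's lemma, $L$ is a cyclic $\mathbb Z_p[\theta]$-module. Let $\Phi_q$ be the cyclotomic polynomial. Since $(\theta^{q/p}-1)\Phi_q(\theta)=0$, we have $\Phi_q(\theta)L\subseteq C_N(s^{q/p})\subseteq I$. This proves that $L/I\cong\mathcal O_t$.

Let $\Omega$ be the group of alternating biadditive maps $\omega:L\times L\to U$ such that

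1. $\omega(\theta x,\theta y)=\omega(x,y)$;
2. $\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0$;
3. $\omega(x,y)=0$ whenever $[x,y]=0$;
4. $\omega(I,L)=0$.

**Proposition 5.2.** $B_0(G)\cong\Omega$.

*Proof. Construction of the map.* Let $\hat G$ represent a class in $B_0(G)$, and let $\hat N$ be the preimage of $N$. The preimage of $Z(N)$ is central in $\hat N$, so $\hat N$ has class less than $p$. Its Lie ring $\hat L$ is a central extension of $L$ by $U$. A lift of $s$ induces an automorphism of $\hat L$, again denoted by $\theta$.

Commuting elements have commuting lifts, so the kernel of $\Delta$ on $\hat L$ is the full preimage of $Z$. Therefore $\Delta\hat L$ maps isomorphically onto $\Delta L$. Let $\iota:\Delta L\to\Delta\hat L$ be the inverse. It is additive and commutes with $\theta$. Define
$$\omega(x,y)=[\hat x,\hat y]-\iota([x,y])\in U,$$
where hats denote arbitrary lifts. Conditions (1) and (3) are immediate, and (2) follows from the Jacobi identities in $\hat L$ and $L$.

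Condition (4) follows from (3) when $I=Z(N)$. Otherwise we are in case (a), and $C_G(P_{n-2})$ is a maximal subgroup different from $P_1$. It contains $P_2$ but not $s$, so it contains an element $sy$ with $y\in P_1\setminus P_2$.

Let $x\in P_{n-2}$. Both $\Delta\hat x$ and $[\hat x,\hat y]$ lie over $Z$ and are central in $\hat L$. A lift of $sy$ therefore conjugates $\hat x$ to $\hat x+\Delta\hat x+[\hat x,\hat y]$. This must equal $\hat x$, so $[\hat x,\hat y]\in\Delta\hat L$ and $\omega(x,y)=0$. Also $\omega(x,P_2)=0$ by (3). Since $y$ and $P_2$ generate $L$ additively, (4) follows.

The correspondence respects fibre products and quotients, and $\iota$ is canonical. So the construction takes Baer sums to sums and defines a homomorphism $B_0(G)\to\Omega$.

*Injectivity.* If $\omega=0$, then $\Delta\hat L\supseteq[\hat L,\hat L]$. So $\Delta\hat L$ is a normal subgroup of $\hat G$ with abelian quotient, and it meets $U$ trivially. Since $U$ is divisible, the extension splits.

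*Surjectivity.* Given $\omega\in\Omega$, put $\hat L=L\oplus U$ with
$$[(x,u),(y,v)]=([x,y],\omega(x,y)),\qquad\theta(x,u)=(\theta x,u).$$
By (1) and (2), this is a Lie ring with an automorphism $\theta$ satisfying $\theta^q=1$. By (3), $Z(L)\oplus U$ is central, so $\hat L$ has class less than $p$. Let $\hat N$ be the corresponding group. The element $(s^q,0)$ is central and fixed by $\theta$. We can therefore form $\hat G=\hat N\langle\hat s\rangle$, where $\hat s$ acts as $\theta$ and $\hat s^q=(s^q,0)$. This is a central extension of $G$ by $U$.

Let $B=\langle g\rangle(B\cap N)$ be an abelian subgroup of $G$. By (3), the preimage of $B\cap N$ is abelian. If $g\notin N$, then $B\cap N\le I$ by (5.1). By (4), $I\oplus0$ is a $\theta$-invariant ideal, and hence a normal subgroup of $\hat G$. For $x\in B\cap N$, the commutator of $(x,0)$ with a lift of $g$ lies in both $I\oplus0$ and $U$, so it is trivial.

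Thus the class of $\hat G$ lies in $B_0(G)$. For this extension $\iota(x)=(x,0)$, so the associated form is $\omega$. ∎

*Proof of Theorem C.* The map $x\otimes y\mapsto x\bar y$ identifies the coinvariants of the diagonal action of $\zeta$ on $\mathcal O_t\otimes_{\mathbb Z_p}\mathcal O_t$ with $\mathcal O_t$. Under this identification, interchanging the factors becomes the bar involution. Since $p$ is odd, $h$ identifies the coinvariants of $\Lambda^2\mathcal O_t$ with $\mathcal O_t^-$.

The alternating maps satisfying (1) and (4) therefore correspond bijectively to the characters $\lambda:\mathcal O_t^-\to U$, through $\omega=\lambda\circ h$. Conditions (2) and (3) say exactly that $\lambda(R)=0$. So $\Omega$ is the dual of the finite abelian group $\mathcal O_t^-/R$. ∎

**Remark 5.3.** The criterion of [FJ] follows from Proposition 5.2. If $P_1'=P_m$ is larger than $[P_1,P_{n-2}]$, then the bracket modulo $P_{m+1}$ gives a nonzero element of $\Omega$.

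Conversely, suppose that $P_1'=[P_1,P_{n-2}]$. If this group is trivial, then $\Omega=0$ by (3). Otherwise it has order $p$. Then for $x\in L\setminus P_2$ and $y\in L$ there is $z\in P_{n-2}$ with $[x,y+z]=0$. Conditions (3) and (4) give $\omega(x,y)=0$. Such elements $x$ generate $L$, so $\Omega=0$.

**Corollary 5.4.** *In cases (a) and (b), $|B_0(G)|\le|N:Z(N)|^{1/2}$. If $G$ has maximal class, order $p^n$ and degree of commutativity $\ell$, then $B_0(G)$ is isomorphic to a quotient of $\mathcal O_{n-\ell-2}^-$.*

*Proof.* The involution acts on $\mathfrak p^i/\mathfrak p^{i+1}$ as $(-1)^i$, so $|\mathcal O_t^-|=p^{\lfloor t/2\rfloor}$. In maximal class $P_{n-\ell-1}\le Z(P_1)$, so $t\le n-\ell-2$. ∎

The examples in [FJ, Section 3] attain the second bound. They are therefore extremal among all groups of maximal class with the same $n$ and $\ell$.

## 6. Proof of Proposition D

Work at level 2 and choose $a$ with $2a\equiv1+p\pmod{p^2}$. Let $G=G_{\beta_a}$ be the group of order $p^n$ constructed in Lemma 4.3, and put $z=\zeta^p$.

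Since $a\equiv1-a\pmod p$, we have $\sigma_a(z)=\sigma_{1-a}(z)$. Hence $[zy,y]=0$ for all $y\in L$. So the subgroup $R$ in Theorem C contains every element
$$h(zy,y)=(z-\bar z)\,y\bar y .$$
The elements $y\bar y$ additively generate the fixed ring $\mathcal O^+$ of the involution, since $y+\bar y=(1+y)(1+\bar y)-1-y\bar y$. The element $z-\bar z$ has valuation $p$, so $(z-\bar z)\mathcal O^+=\mathcal O^-\cap\mathfrak p^p$. It follows that
$$|B_0(G)|\le p^{(p-1)/2},$$
independently of $n$.

By [JM, Section 4], $G$ has a commutativity preserving cover $\tilde G$. This is a central extension of $G$ of order $|G|\,|B_0(G)|$ that has the same nilpotency class as $G$ and satisfies $B_0(\tilde G)=0$. Its coclass is at most $2+(p-1)/2$, so one value $r\le(p+3)/2$ occurs for infinitely many $n$.

Suppose that $\tilde G$ has an abelian subgroup of index at most $p^u$. Then so does $G$, and that subgroup contains all $p^u$-th powers. This forces $p^{2u}[L,L]=0$. For fixed $u$ this is false when $n$ is large, because $\beta_a\ne0$ and $\nu-\mu\to\infty$. ∎

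## References

[APN] Z. Araghi Rostami, M. Parvizi, P. Niroomand, *Bogomolov multiplier and the Lazard correspondence*, arXiv:1904.04444.

[Bl] N. Blackburn, *On a special class of p-groups*, Acta Math. 100 (1958).

[Bo] F. A. Bogomolov, *The Brauer group of quotient spaces by linear group actions*, Math. USSR-Izv. 30 (1988).

[DDMS] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge University Press, 1999.

[EL] B. Eick, C. R. Leedham-Green, *On the classification of prime-power groups by coclass*, Bull. London Math. Soc. 40 (2008).

[Fe] G. A. Fernández-Alcober, *The exact lower bound for the degree of commutativity of a p-group of maximal class*, J. Algebra 174 (1995).

[FJ] G. A. Fernández-Alcober, U. Jezernik, *Bogomolov multipliers of p-groups of maximal class*, arXiv:1609.03525.

[Is] I. M. Isaacs, *Character theory of finite groups*, Academic Press, 1976.

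[JM] U. Jezernik, P. Moravec, *Commutativity preserving extensions of groups*, arXiv:1510.01536.

[JS] U. Jezernik, J. Sánchez, *Irrationality of generic quotient varieties via Bogomolov multipliers*, arXiv:1811.01851.

[Kh] E. I. Khukhro, *p-Automorphisms of finite p-groups*, Cambridge University Press, 1998.

[Le] C. R. Leedham-Green, *The structure of finite p-groups*, J. London Math. Soc. 50 (1994).

[LM] C. R. Leedham-Green, S. McKay, *The structure of groups of prime power order*, Oxford University Press, 2002.

[Sa] D. J. Saltman, *Noether's problem over an algebraically closed field*, Invent. Math. 77 (1984).

[Sh] A. Shalev, *The structure of finite p-groups: effective proof of the coclass conjectures*, Invent. Math. 115 (1994).
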